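\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of the connectivity theorem]
{On a short proof of the connectivity theorem for line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nazir and Yoshinaga that the
realization space of a complex line arrangement is irreducible if the
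arrangement is inductively connected or $\CC_{\leq3}$ of simple type.
We also obtain their classification up to eight lines by counting
multiple points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_1,\dots,H_n\}$ be a set of $n\geq2$ lines in the complex
projective plane $\PP^2$. We write $M(\A)$ for its complement and $I(\A)$
for its incidence, the list of concurrent triples of lines. Rybnikov
\cite{Ry} showed that $I(\A)$ does not determine $\pi_1(M(\A))$ in
general. Positive results usually rest on the connectivity of the space
$\R(I)$ of all arrangements with incidence $I$, together with the
following theorem.

\begin{thm}[Randell \cite{Ra}]\label{thm:ra}
Let $\A_t$, $0\leq t\leq1$, be a smooth family of line arrangements with
constant incidence. Then $M(\A_0)$ and $M(\A_1)$ are diffeomorphic, and
the pairs $(\PP^2,\bigcup\A_0)$ and $(\PP^2,\bigcup\A_1)$ are
homeomorphic.
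\end{thm}

Combinatorial criteria for connectivity were found by Jiang and Yau
\cite{JY} and by Wang and Yau \cite{WY}. Nazir and Yoshinaga \cite{NY}
then proved two results, whose terms are recalled in \S\ref{sec:con}.
\begin{enumerate}
\item If $\A$ is inductively connected or $\CC_{\leq3}$ of simple type,
then $\R(I(\A))$ is irreducible and connected, and its rational points
are Zariski dense \cite[3.3, 3.9, 3.11, 3.15, 3.17]{NY}.
\item If $n\leq8$, then $\A$ is $\CC_{\leq3}$ of simple type or a MacLane
arrangement, and $I(\A)$ determines the pair $(\PP^2,\bigcup\A)$ up to
homeomorphism \cite[4.1, 4.5, 4.6]{NY}.
\end{enumerate}
Their proof of (1) starts from a fibration lemma with three cases. The two
kinds of simple type are reduced separately by this lemma, and one of them
is then described by linear equations modulo $PGL_3(\C)$. Their proof of
(2) locates a grid of six lines. For $n=8$ it goes through five cases, of
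which one is left to inspection and another has six subcases.

Guerville-Ball\'e and Viu-Sos \cite{GV} extended the linear argument to
arrangements with a rigid pencil form. This class is defined through
inductively rigid subarrangements and contains the $\CC_3$ arrangements of
simple type. They also parametrized the moduli spaces of inductively
connected arrangements; see \cite{LM} for higher rank. Realization spaces
for eight lines are studied from the matroid side in \cite{CL}.

The aim of this note is to prove (1) and (2) more simply (Theorems
\ref{th:con} and \ref{th:eight}). We describe every simple type by a single
linear system, with no lines removed beforehand and no quotient taken. A
cross product replaces the fibration lemma, and a count of multiple points
replaces the analysis of the grid. The only result we quote is Theorem
\ref{thm:ra}, which serves, as in \cite{NY}, to pass from connectivity to
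topology.

Several ingredients are borrowed. The linearity of the equations for three
concurrent lines is due to \cite{NY}. It is an instance of the principle
that the liftings of a fixed projection form a vector space
\cite{Wh,CMM}. Building lines by joins and meets is a standard device, and
the uniqueness of the configuration $8_3$ is classical \cite{Gr}. What we
add is the uniform treatment in Proposition \ref{prop:linear} and the count
in Lemma \ref{lem:count}.

\section{Generalities on realization spaces}\label{sec:gen}

We represent a line by a nonzero linear form on $\C^3$, and identify forms
with their coefficient vectors. The cross product then gives both the
intersection of two distinct lines and the line through two distinct
points. Put
\begin{align*}
I(\A)&=\{\{i,j,k\}\mid i,j,k\text{ distinct},\
H_i\cap H_j\cap H_k\neq\emptyset\},\\
\R(I)&=\{\A\in((\PP^2)^*)^n\mid
\text{the lines are distinct and }I(\A)=I\}.
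\end{align*}
We only consider incidences with $\R(I)\neq\emptyset$. A \emph{multiple
point} is a point on at least three of the lines. The incidence records
which lines pass through each multiple point, so we use the same names for
corresponding multiple points in all members of $\R(I)$.

\begin{defn}
A \emph{parametrization} of $I$ is a polynomial map
$\Phi=(\ell_1,\dots,\ell_n):\C^N\to(\C^3)^n$ with rational coefficients
such that
\begin{itemize}
\item[(P1)] $\det(\ell_i,\ell_j,\ell_k)$ vanishes identically for every
$\{i,j,k\}\in I$;
\item[(P2)] every member of $\R(I)$ is defined by the forms $\Phi(u)$ for
some $u$.
\end{itemize}
Let $U_\Phi$ be the set of those $u$ for which $\Phi(u)$ defines a member
of $\R(I)$.
\end{defn}

\begin{lem}\label{lem:param}
If $I$ has a parametrization $\Phi$, then $U_\Phi$ is Zariski open and
dense in $\C^N$. Moreover $\R(I)$ is irreducible, its rational points are
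Zariski dense, and any two of its points are joined by a smooth path.
\end{lem}

\begin{proof}
By (P1), $U_\Phi$ is defined by the open conditions
$\ell_i\times\ell_j\neq0$ for $i\neq j$ and
$\det(\ell_i,\ell_j,\ell_k)\neq0$ for $\{i,j,k\}\notin I$. By (P2), it maps
onto $\R(I)$, and in particular it is nonempty. So $U_\Phi$ is irreducible
and has dense rational points. The complex line through two points of
$U_\Phi$ lies in $U_\Phi$ apart from a finite set, so they are joined by a
smooth path. All three properties pass to the image $\R(I)$.
\end{proof}

\section{Connectivity and rational points}\label{sec:con}

We recall the two classes introduced in \cite{NY}.

\begin{defn}
An arrangement is \emph{inductively connected} if it can be numbered so
that, for every $t$, at most two multiple points of $\{H_1,\dots,H_t\}$ lie
on $H_t$.
\end{defn}

\begin{defn}
An arrangement is \emph{$\CC_{\leq3}$ of simple type} if its multiple
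points can be covered by two of its lines, or by three of its lines such
that either
\begin{itemize}
\item[(i)] the three are not concurrent, and one of them has only one
multiple point outside the other two; or
\item[(ii)] the three are concurrent.
\end{itemize}
\end{defn}

The second definition is equivalent to the following condition, for a
suitable numbering.
\begin{itemize}
\item[(S)] \emph{Either at most one multiple point lies outside
$H_1\cup H_2$, or all such points lie on one line of $\A$ through
$H_1\cap H_2$.}
\end{itemize}
Indeed, each alternative of the definition gives (S). Conversely, if
exactly one multiple point lies outside $H_1\cup H_2$, then any line of
$\A$ through it completes a covering of kind (i) or (ii). The other
possibilities in (S) give a covering by two lines or a covering of kind
(ii).

\begin{thm}\label{th:con}
Let $\A$ be inductively connected or $\CC_{\leq3}$ of simple type. Then
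$\R(I(\A))$ is irreducible and connected by smooth paths, and its rational
points are Zariski dense.
\end{thm}

By Lemma \ref{lem:param}, it is enough to find a parametrization in each
case. The key to the first proposition is that (S) always puts the multiple
points on three concurrent lines, provided the third line is not required
to belong to $\A$.

\begin{prop}\label{prop:linear}
If $\A$ satisfies {\rm(S)}, then $I=I(\A)$ has a parametrization.
\end{prop}

\begin{proof}
Take any member of $\R(I)$ and put $O=H_1\cap H_2$. By (S), some third line
$D$ through $O$ contains all multiple points outside $H_1\cup H_2$. Choose
coordinates in which
\[
O=(0:1:0),\quad H_1=\{x=0\},\quad H_2=\{z=0\},\quad D=\{x=z\}.
\]
Write each line $H_i$ and each multiple point $p\neq O$ as
\[
H_i:\ a_ix+\varepsilon_iy+c_iz=0,\qquad p=(\xi_p:y_p:\zeta_p).
\]
Here we scale so that $\varepsilon_i=0$ if $O\in H_i$ and $\varepsilon_i=1$
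otherwise, and so that $(\xi_p,\zeta_p)$ is $(0,1)$, $(1,0)$ or $(1,1)$
according as $p$ lies on $H_1$, on $H_2$ or on neither. The numbers
$\varepsilon_i,\xi_p,\zeta_p$ depend only on $I$. Hence the equations
\begin{equation}\label{eq:lin}
\xi_p\,a_i+\varepsilon_i\,y_p+\zeta_p\,c_i=0\qquad(p\in H_i,\ p\neq O)
\end{equation}
form a homogeneous \emph{linear} system in the unknowns $a_i,c_i,y_p$, the
same for all members of $\R(I)$. Let $V$ be its solution space, with a
rational basis. For $v\in V$ and any $3\times3$ matrix $g$, put
\[
\Phi(v,g)=\bigl((a_ix+\varepsilon_iy+c_iz)\circ g\bigr)_{1\leq i\leq n}.
\]
Our choice of coordinates proves (P2). For (P1), let $\{i,j,k\}\in I$
correspond to the multiple point $p$. For every $v\in V$, the three forms
vanish at the nonzero vector $(\xi_p,y_p,\zeta_p)$, or at $(0,1,0)$ if
$p=O$. So they are linearly dependent, and they remain so after composition
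with $g$.
\end{proof}

\begin{prop}\label{prop:ic}
If $\A$ is inductively connected, then $I=I(\A)$ has a parametrization.
\end{prop}

\begin{proof}
For $n=2$ take the identity map of $(\C^3)^2$. For $n>2$, let
$\Phi'(u)=(\ell_1,\dots,\ell_{n-1})$ parametrize the incidence of the first
$n-1$ lines. For each multiple point on $H_n$, pick two other lines
$H_i,H_j$ through it and form the vector $\ell_i\times\ell_j$. This gives
at most two vectors. Complete them to a pair $p,q$ by vectors of new
variables, and put
\[
\ell_n=p\times q.
\]
Given a member of $\R(I)$, choose $u$ to produce its first $n-1$ lines, and
choose the new variables so that $p,q$ represent distinct points of its
last line. This proves (P2).

For (P1), only triples $\{k,m,n\}\in I$ need checking. Such a triple
corresponds to a multiple point on $H_n$, say the one used to define $p$.
Whenever $u\in U_{\Phi'}$, the vector $p$ is nonzero and
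$\ell_k,\ell_m,\ell_n$ all vanish at it. Since $U_{\Phi'}$ is dense,
$\det(\ell_k,\ell_m,\ell_n)$ is identically zero.
\end{proof}

This proves Theorem \ref{th:con}. Theorem \ref{thm:ra} now gives the
following.

\begin{cor}\label{cor:top}
Let $\A_1$ be inductively connected or $\CC_{\leq3}$ of simple type, and
let $I(\A_1)=I(\A_2)$. Then the complements are diffeomorphic, and the
pairs $(\PP^2,\bigcup\A_1)$ and $(\PP^2,\bigcup\A_2)$ are homeomorphic.
\end{cor}

\section{Application to at most eight lines}\label{sec:eight}

\begin{thm}\label{th:eight}
An arrangement of at most eight lines is either $\CC_{\leq3}$ of simple
type or projectively equivalent to a MacLane arrangement. If
$|\A_1|=|\A_2|\leq8$ and $I(\A_1)=I(\A_2)$, then the pairs
$(\PP^2,\bigcup\A_1)$ and $(\PP^2,\bigcup\A_2)$ are homeomorphic.
\end{thm}

\begin{cor}
For at most eight lines, $\pi_1(M(\A))$ is determined by $I(\A)$.
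\end{cor}

We use the following coordinates for the exceptional case.

\begin{ex}[MacLane arrangement]\label{ex:mc}
For a primitive cube root of unity $\omega$, let $\M^\omega$ consist of the
eight lines
\[
L_i:x=\omega^iz,\quad K_i:y=\omega^iz\quad(i\in\mathbb Z/3),\qquad
H:y=x,\quad H':y=\omega x.
\]
It has eight triple points: $(0:1:0)$, $(1:0:0)$, and the points
$L_i\cap K_i\in H$ and $L_i\cap K_{i+1}\in H'$. Complex conjugation
exchanges $\M^\omega$ and $\M^{\bar\omega}$ and preserves the labels.
\end{ex}

The number of multiple points already separates the two alternatives of the
theorem.

\begin{lem}\label{lem:count}
Let $\A$ have $n\leq8$ lines and $s$ multiple points. If $s\leq7$, then
$\A$ satisfies {\rm(S)}. Otherwise $n=s=8$, every multiple point is triple,
and every line contains three of them.
\end{lem}

\begin{proof}
Let $d(H)$ be the number of multiple points on $H\in\A$. Each of them uses
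at least two of the other lines, so $d(H)\leq3$ and
\begin{equation}\label{eq:count}
3s\leq\sum_{H\in\A}d(H)\leq3n\leq24.
\end{equation}
If $s\geq8$, then equality holds throughout, which is the last assertion.

Let $s\leq6$. By \eqref{eq:count}, some line $H_1$ contains at least $3s/8$
multiple points, so it misses $r\leq5s/8<4$ of them. Averaging in the same
way over the at most seven other lines, we find a line $H_2$ containing at
least $3r/7$ of these $r$ points. At most $4r/7\leq12/7<2$ points remain,
so (S) holds.

Let $s=7$. Since $\sum d(H)\geq21\geq2n+5$, there are five lines with
$d(H)=3$. If the first meets one of the other four in a double point, these
two lines cover six multiple points and leave only one. If not, two of the
four pass through the same one of the three multiple points of the first.
We then have three concurrent lines covering $1+2+2+2=7$ multiple points.
In both cases (S) holds.
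\end{proof}

\begin{prop}\label{prop:mc}
Let $\A$ have eight lines and eight multiple points, all triple, with three
on each line. Then the lines can be labelled so that every member of
$\R(I(\A))$ is projectively equivalent, with its labels, to $\M^\omega$ or
$\M^{\bar\omega}$.
\end{prop}

\begin{proof}
The three lines $L_i$ through a triple point $P$ cover seven triple points.
Let $Q$ be the eighth. The three lines $K_j$ through $Q$ differ from the
$L_i$, so they cover all triple points except $P$. Each of the six other
triple points therefore lies on one $L_i$, one $K_j$, and exactly one of
the two remaining lines $H,H'$. Thus each of $H,H'$ matches the $L_i$
bijectively with the $K_j$. The two matchings have no pair in common, so
they differ by a $3$-cycle, and we can choose indices with
\[
L_i\cap K_i\in H,\qquad L_i\cap K_{i+1}\in H'\qquad(i\in\mathbb Z/3).
\]

These relations hold in every member of $\R(I(\A))$. Given one, move $P$
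and $Q$ to $(0:1:0)$ and $(1:0:0)$, and choose affine coordinates in which
$H$ is $y=x$. Then $L_i$ is $x=a_i$ and $K_i$ is $y=a_i$, with distinct
$a_i$. Writing $H'$ as $y=\omega x+c$, we get
\[
a_{i+1}=\omega a_i+c\qquad(i\in\mathbb Z/3).
\]
Translate $x$ and $y$ by the same amount so that $\sum a_i=0$. Summing the
three equations gives $c=0$. As the $a_i$ are distinct, $a_0\neq0$ and
$\omega$ is a primitive cube root of unity. Scaling to $a_0=1$ gives
$\M^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eight}]
If there are at most seven multiple points, apply Lemma \ref{lem:count} and
Corollary \ref{cor:top}. Otherwise Lemma \ref{lem:count} and Proposition
\ref{prop:mc} show that the arrangement is a MacLane arrangement. They also
show that a projective transformation, possibly followed by complex
conjugation, carries $\A_1$ to $\A_2$.
\end{proof}

\begin{rk}\label{rk:two}
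In Proposition \ref{prop:mc}, the number $\omega=(a_2-a_1)/(a_1-a_0)$ is a
cross ratio of $L_0,L_1,L_2$ and the line $PQ$. It is thus a continuous
function on $\R(I(\M^\omega))$ with two values. Each fibre is a
$PGL_3(\C)$-orbit, so this space has exactly two components. In particular,
the alternatives in Theorem \ref{th:eight} exclude each other.
\end{rk}

\section{An example with nine lines}

The following example, from \cite[Example 5.1]{NY}, shows that a covering
by three arbitrary lines does not suffice in Theorem \ref{th:con}.

\begin{ex}
Add the line $z=0$ to $\M^\omega$. The multiple points then lie on the
triangle formed by this line, $H$ and $H'$. The function $\omega$ of Remark
\ref{rk:two} still takes both values, by complex conjugation, so the
realization space is disconnected.
\end{ex}

\begin{rk}
The classification for nine lines was announced without proof in
\cite[Remark 5.4]{NY} and was proved by Ye \cite{Ye}. We do not reprove it
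here.
\end{rk}

\end{document}
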